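\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\pp}{\mathfrak p}
\newcommand{\del}{\partial}
\newcommand{\delb}{\bar\partial}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\step}[2]{\smallskip\noindent\emph{Step #1. #2}}

\begin{document}
\title{Ends of the Higgs bundle moduli space without gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
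Mazzeo, Swoboda, Wei\ss\ and Witt showed that a rank two Higgs pair whose determinant has simple zeroes determines a limiting configuration, and that every limiting configuration is approached exponentially fast by solutions of the rescaled Hitchin equations. We give a short, self-contained proof which uses neither model solutions nor approximate solutions. Its main step is to compare a solution with its own reflection near each zero of the determinant.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a compact Riemann surface of genus $\gamma\ge2$ and $(E,H)$ a Hermitian vector bundle of rank two over $X$, of any degree. The rescaled Hitchin equations
\begin{equation}\label{hit}
F_A^\perp+t^2[\Phi\wedge\Phi^*]=0,\qquad \delb_A\Phi=0
\end{equation}
concern a unitary connection $A$, which induces a fixed connection on $\det E$, and a trace-free $\operatorname{End}(E)$-valued $(1,0)$-form $\Phi$. The symbol $\perp$ denotes the trace-free part. A solution of the second equation is a \emph{Higgs pair}. It is \emph{simple} if the quadratic differential $q=\det\Phi$ has only simple zeroes. We write $\pp$ for the set of these $4\gamma-4$ zeroes and $X^\times=X\setminus\pp$.

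As $t\to\infty$, solutions of \eqref{hit} run into the end of Hitchin's moduli space \cite{Hi}. Mazzeo, Swoboda, Wei\ss\ and Witt \cite{MSWW} described them in terms of \emph{limiting configurations}. These are solutions on $X^\times$ of the decoupled equations
\begin{equation}\label{dec}
F_A^\perp=0,\qquad[\Phi\wedge\Phi^*]=0,\qquad\delb_A\Phi=0
\end{equation}
with a prescribed singularity at $\pp$; see Definition~\ref{def}. The purpose of this paper is to give a simpler proof of their two main results.

\begin{theorem}[Limiting configurations]\label{thm1}
Every simple Higgs pair $(A_0,\Phi_0)$ is carried by a complex gauge transformation on $X^\times$ to an associated limiting configuration, which is unique up to unitary gauge. For each $q\in H^0(X,K^2)$ with simple zeroes, the unitary gauge classes of limiting configurations with determinant $q$ form a torus of dimension $6\gamma-6$.
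\end{theorem}

\begin{theorem}[Desingularization]\label{thm2}
Every limiting configuration $(A_\infty,\Phi_\infty)$ is associated with a simple Higgs pair $(A_0,\Phi_0)$. For any such pair and all large $t$ there are smooth solutions $(A_t,\Phi_t)$ of \eqref{hit}, complex gauge equivalent over $X$ to $(A_0,\Phi_0)$, such that for every compact $Y\subset X^\times$ and every $j\geq 0$,
\[
\|(A_t,\Phi_t)-(A_\infty,\Phi_\infty)\|_{C^j(Y)}\le Ce^{-ct}
\]
with $C,c>0$ independent of $t$.
\end{theorem}

The proof in \cite{MSWW} finds the limiting configuration by conic elliptic theory and inserts a Painlev\'e~III model solution at each zero. It then corrects the result using $t$-dependent bounds for the inverse of the linearized operator. Fredrickson \cite{Fr} carried this method to higher rank. Mochizuki \cite{Mo} starts instead from the solutions given by the theorem of Hitchin and Simpson \cite{Hi,Si88}, and proves convergence, without a rate, for zeroes of any order. Mochizuki and Szab\'o \cite{MS} obtain the exponential rate in any rank; see also \cite{HHL}. Theirs is the work closest to ours. They produce local models with a symmetry from Donaldson's solution of the Dirichlet problem \cite{Do92}, patch these into approximate solutions, and estimate the distance to the true solutions. All proofs of Theorem~\ref{thm2} known to us pass through local models and approximate solutions.

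We need neither. Regard a solution as a Hermitian metric $h_t$ on a fixed Higgs bundle, and the limiting configuration as a singular metric $h_\infty$. Let $a_+$ and $a_-$ be the ratios $h_t/h_\infty$ on the two eigenlines of $\Phi$. By the maximum principle these lines are almost $h_t$-orthogonal away from $\pp$, so the whole difficulty is to show that $a_+-a_-$ is small. This follows from three observations.
\begin{itemize}
\item Away from $\pp$, the function $(a_+-a_-)^2$ is exponentially close to a subharmonic function, which measures the distance from $h_t$ to $h_\infty$.
\item On an annulus about a zero, it is also exponentially close to a function which is subharmonic \emph{on the whole disc}. This one measures the distance from $h_t$ to $\tau^*h_t$, where $\tau$ is a local holomorphic involution of $E$ sending $\Phi$ to $-\Phi$.
\item It vanishes somewhere on every circle about a zero, because the eigenlines are exchanged along the circle.
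\end{itemize}
The first two give an almost subharmonic function on the closed surface $X$. Such a function is almost constant, and by the third the constant is almost zero.

The two subharmonicity statements rest on a standard Bochner formula \cite{Do85,Si88}, and the almost orthogonality is Mochizuki's asymptotic decoupling \cite{Mo}, which develops Simpson's main estimate \cite{Si90}. We reprove both in a few lines. Invariance under $\tau$ is, in rank two, the symmetry which \cite{MS}, following \cite{LM}, impose on their local models. What we believe to be new is to measure the failure of the true solution to have this symmetry, and to combine this with the third observation. Our argument is specific to rank two, and we do not optimize the constant $c$.

The construction in \cite{MSWW} also reproves Hitchin's existence theorem for simple pairs and large $t$, so we do not assume that theorem either. In Section~\ref{sec:ex} the third observation gives existence for every $t>0$, without Uhlenbeck compactness or a heat flow. A reader who grants Hitchin's theorem can skip that subsection. The only analysis we quote is standard linear elliptic theory and the Sobolev embeddings.

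\section{Preliminaries}
\subsection{Hitchin's equations for the metric}
All gauge transformations have determinant one, and all metrics on $E$ induce the same metric on $\det E$ as $H$. Since $\SU(2)$ and $\SL(2,\C)$ are connected and simply connected, we have the following extension property.
\begin{itemize}
\item[(E)] A unitary or complex gauge transformation on a subsurface with boundary, closed in $X$ or in $X^\times$, extends to all of $X$ or $X^\times$, respectively.
\end{itemize}

Fix a Higgs pair $(A_0,\Phi)$ and give $E$ the holomorphic structure $\delb=\delb_{A_0}$. A complex gauge transformation acts by $\delb\mapsto g^{-1}\circ\delb\circ g$ and $\Phi\mapsto g^{-1}\Phi g$. It \emph{induces} the metric $h=H(g^{-1}\cdot,g^{-1}\cdot)$, and $(A_0,\Phi)^g$ is the pullback of $\Phi$ and the Chern connection of $h$ under the isometry $g\colon(E,H)\to(E,h)$. Every $h$ is induced by some $g$, for example by $(H^{-1}h)^{-1/2}$. Thus \eqref{hit} and \eqref{dec} become equations for $h$. We call $h$ \emph{decoupled} if it satisfies the latter.

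The \emph{matrix} of $h$ in a holomorphic frame will mean its Gram matrix rescaled to have determinant one, and is again denoted $h$. Fix a conformal metric $\rho|dz|^2$ on $X$ and put $\Delta=\rho^{-1}\del_z\del_{\bar z}$. Write $\Phi=\varphi\,dz$ and $\varphi^*=h^{-1}\varphi^\dagger h$, where $\dagger$ is the conjugate transpose. As $F_h^\perp=\delb(h^{-1}\del h)$, equation \eqref{hit} says that
\begin{equation}\label{mu}
\mu_t(h):=\rho^{-1}\bigl(-\del_{\bar z}(h^{-1}\del_zh)+t^2[\varphi,\varphi^*]\bigr)
\end{equation}
vanishes. This is a trace-free $h$-self-adjoint endomorphism of $E$. A decoupled metric has $\mu_t=0$ for every $t$.

\subsection{A Bochner formula}
Two metrics $h,k$ determine the norm $|\xi|^2=\Tr(k^{-1}\xi^\dagger h\xi)$ on homomorphisms $(E,k)\to(E,h)$. Its Chern connection is $\nabla_z\xi=\del_z\xi+(h^{-1}\del_zh)\xi-\xi(k^{-1}\del_zk)$. We measure the distance between the metrics by
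\[
T(h,k)=|\Id|^2=\Tr(k^{-1}h)=2\cosh\ell,
\]
where $e^{\pm\ell}$ are the eigenvalues of $k^{-1}h$.

\begin{lemma}\label{boch}
For any metrics $h,k$, with $B=h^{-1}\del_zh-k^{-1}\del_zk$,
\begin{align}
\Delta T(h,k)&\ge\rho^{-1}|B|^2-\bigl(|\mu_t(h)|_h+|\mu_t(k)|_k\bigr)T(h,k),\label{b1}\\
\Delta\log T(h,k)&\ge-|\mu_t(h)|_h-|\mu_t(k)|_k,\label{b2}\\
\del_z\del_{\bar z}|\varphi|_h^2&\ge|\nabla_z\varphi|_h^2+t^2\bigl(2|\varphi|_h^4-8|\det\varphi|^2\bigr)-2\rho|\mu_t(h)|_h|\varphi|_h^2.\label{b3}
\end{align}
In particular, $T(h,k)$ is subharmonic wherever $\mu_t(h)=\mu_t(k)=0$.
\end{lemma}
\begin{proof}
Let $\theta=[\varphi,\cdot\,]$, whose adjoint is $\theta^*\xi=\varphi^{*_h}\xi-\xi\varphi^{*_k}$. Suppose that $\xi$ is holomorphic and $\theta\xi=0$. Then $\del_z|\xi|^2=\langle\nabla_z\xi,\xi\rangle$, and by \eqref{mu},
\[
\del_{\bar z}\nabla_z\xi=t^2[\theta,\theta^*]\xi-\rho\bigl(\mu_t(h)\xi-\xi\mu_t(k)\bigr).
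\]
Hence
\[
\del_z\del_{\bar z}|\xi|^2=|\nabla_z\xi|^2+t^2|\theta^*\xi|^2-\rho\langle\mu_t(h)\xi-\xi\mu_t(k),\xi\rangle.
\]
Taking $\xi=\Id$ gives \eqref{b1}, and \eqref{b2} follows because $|\del_zT|^2\le|B|^2T$. For \eqref{b3} take $k=h$ and $\xi=\varphi$. Then use $|[\varphi,\varphi^*]|^2=2|\varphi|^4-8|\det\varphi|^2$, which one checks in a unitary basis making $\varphi$ triangular.
\end{proof}

\subsection{Almost subharmonic functions}
The next lemma is the global ingredient in both convergence and existence.

\begin{lemma}\label{circ}
Let $U$ be a Lipschitz function on $X$ with mean value $\bar U$. Suppose that $\Delta U\ge-\phi$ as distributions, where $0\le\phi\in L^2$.
\begin{enumerate}
\item[a)] We have $\sup U\le\bar U+C\|\phi\|_{L^2}$.
\item[b)] Let $\{|z|\le2r\}$ be a coordinate disc. If each circle $|z|=R$ with $r\le R\le2r$ contains a point where $U\le m$, then $\sup U\le m+C\|\phi\|_{L^2}$.
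\end{enumerate}
The constants depend only on $X$, its metric and the coordinate disc.
\end{lemma}
\begin{proof}
Let $G$ be the Green function of $-\Delta$, with a constant added so that $G\ge0$. It has a logarithmic singularity, so $G(x,\cdot)$ is bounded in $L^2$ and $G(\cdot,y)$ is bounded in $W^{1,1}$, uniformly in $x$ and $y$. The distribution $\nu=\Delta U+\phi$ is a nonnegative measure of mass $\int\phi$, and
\[
U-\bar U=\int G(\cdot,y)\phi(y)\,dy-\int G(\cdot,y)\,d\nu(y).
\]
This proves a), and also $\|U-\bar U\|_{W^{1,1}}\le C\|\phi\|_{L^2}$. In case b), for almost every $R\in[r,2r]$,
\[
\bar U-m\le\max_{|z|=R}|U-\bar U|\le C\int_{|z|=R}\bigl(|U-\bar U|+|dU|\bigr).
\]
Integrating in $R$ gives $\bar U\le m+C\|\phi\|_{L^2}$, and we conclude by a).
\end{proof}

\section{Limiting configurations}
In this section we prove Theorem~\ref{thm1} and the first assertion of Theorem~\ref{thm2}.

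\begin{definition}\label{def}
Let $q\in H^0(X,K^2)$ have simple zeroes. A \emph{limiting configuration} with determinant $q$ is a solution $(A_\infty,\Phi_\infty)$ of \eqref{dec} on $X^\times$ with $\det\Phi_\infty=q$ and the following local form. About each $p\in\pp$ there are a holomorphic coordinate $z$ and a unitary frame $(f_1,f_2)$ on the punctured disc, with $f_1\wedge f_2$ smooth across $p$, in which
\begin{equation}\label{fid}
A_\infty^\perp=\frac18\begin{pmatrix}1&0\\0&-1\end{pmatrix}\Bigl(\frac{dz}z-\frac{d\bar z}{\bar z}\Bigr),\qquad
\Phi_\infty=\begin{pmatrix}0&|z|^{1/2}\\z|z|^{-1/2}&0\end{pmatrix}dz.
\end{equation}
It is \emph{associated} with a Higgs pair $(A_0,\Phi_0)$ on $X$ if it equals $(A_0,\Phi_0)^{g_\infty}$ for a complex gauge transformation on $X^\times$ with $|g_\infty|=O(|z|^{-1/4})$ at $\pp$.
\end{definition}

This is the definition of \cite{MSWW}, phrased so as to allow any connection on $\det E$. The growth condition is satisfied by the transformation constructed there. By (E), a unitary gauge transformation on $X^\times$ makes the frames themselves smooth across $\pp$, so both theorems remain true if one requires this.

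\subsection{The limiting metric}
Let $(A_0,\Phi)$ be simple. Near $p\in\pp$, the coordinate $z=(\frac32\int_p\sqrt{-q})^{2/3}$ satisfies $q=-z\,dz^2$, so that $\varphi^2=z\Id$. The nilpotent matrix $\varphi(0)$ is nonzero, since $\det\varphi$ vanishes only to first order. Choose a local holomorphic section $e_2$ such that $e_1=\varphi e_2$ is nonzero at $p$. Then $(e_1,e_2)$ is a frame near $p$, and in it
\begin{equation}\label{std}
\varphi=\begin{pmatrix}0&1\\z&0\end{pmatrix}.
\end{equation}
We call a holomorphic frame with this property \emph{standard}. If $w^2=z$, then
\[
v(w)=e_1+we_2
\]
is an eigenvector of $\varphi$ with eigenvalue $w$.

The description of the limiting metric through the spectral curve is well known; compare \cite{Mo,Fr}.

\begin{proposition}\label{hinf}
There is a unique decoupled metric $h_\infty$ on $E|_{X^\times}$ with $h_\infty\le C|z|^{-1/2}H$ near $\pp$. Near each $p\in\pp$ there is a standard frame in which its matrix is $\diag(|z|^{1/2},|z|^{-1/2})$. In this frame $v(w)$ and $v(-w)$ are orthogonal and of equal length.
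\end{proposition}
\begin{proof}
The spectral curve $\Sigma=\{\lambda\in K:\lambda^2=-q\}$ is a smooth connected double cover of $X$, branched over $\pp$. Let $\iota$ be its involution and $\Sigma^\times$ the preimage of $X^\times$. The $\lambda$-eigenlines of $\Phi$ form a holomorphic line bundle $L$ on $\Sigma$, spanned by $v(w)$ near a ramification point. Given a metric $m$ on $L$, declare the splitting $E=L\oplus\iota^*L$ over $\Sigma^\times$ orthogonal and rescale to obtain the prescribed determinant. This defines a metric $h_\infty$ on $E|_{X^\times}$ for which $\Phi$ is normal. Its matrix in a holomorphic eigenframe $(v_+,v_-)$ is $\diag(e^u,e^{-u})$, where $u=\log|v_+|_m-\log|v_-|_m$. Hence $h_\infty$ is decoupled if the curvature $F_m$ is $\iota$-invariant. Since $F_m-\iota^*F_m$ has integral zero, we can arrange this by a conformal change of $m$, solving a Poisson equation on $\Sigma$.

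Near $p$ the function $u(w)=\log|v(w)|_m-\log|v(-w)|_m$ is now harmonic and odd. Thus $u=2\Re(w\,c(w^2))$ with $c$ holomorphic. The frame $\exp(-c(z)\varphi)e_i$ is again standard, and passing to it multiplies $v(w)$ by $e^{-wc}$, which makes $u=0$. Then $v(\pm w)$ are orthogonal and of equal length, and therefore so are $e_1$ and $we_2$. This gives the stated matrix and the bound.

If $h$ is another such metric, then $h=e^uh_\infty$ on $L$, where $u$ is harmonic on $\Sigma^\times$ and $u\circ\iota=-u$. As $h(e_2,e_2)=\cosh u\cdot h_\infty(e_2,e_2)$, the growth condition forces $u$ to be bounded. So $u$ extends to a harmonic function on $\Sigma$. Being constant and odd, it vanishes.
\end{proof}

For a suitable smooth function $\kappa>0$ on the disc, the frame $(\kappa|z|^{-1/4}e_1,\allowbreak\kappa|z|^{1/4}e_2)$ is $h_\infty$-unitary. In it the Chern connection of $h_\infty$ and the field $\Phi$ take the form \eqref{fid}. Therefore any $g_\infty$ inducing $h_\infty$ produces an associated limiting configuration. Conversely, by uniqueness, any $g_\infty$ as in Definition~\ref{def} induces $h_\infty$, and so is determined up to a unitary factor. This proves the first half of Theorem~\ref{thm1}.

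\begin{lemma}\label{conv}
Every limiting configuration is associated with a simple Higgs pair.
\end{lemma}
\begin{proof}
Near each $p$ choose a smooth unitary frame $(e_1,e_2)$ with $e_1\wedge e_2=f_1\wedge f_2$. Put $g_\infty f_1=|z|^{-1/4}e_1$ and $g_\infty f_2=|z|^{1/4}e_2$, and extend $g_\infty$ to $X^\times$ by (E). In the frame $(e_1,e_2)$, the pair $(A_\infty,\Phi_\infty)^{g_\infty^{-1}}$ has Higgs field \eqref{std} and a scalar connection matrix. This scalar is half the connection form of $\det E$, which is smooth. So the pair extends smoothly over $\pp$.
\end{proof}

\subsection{The torus of limiting configurations}
We follow the cohomological computation of \cite{MSWW}, carried out here on $\Sigma^\times$.

\begin{proof}[End of the proof of Theorem~\ref{thm1}]
First, every $q$ occurs. Let $D$ be the zero divisor if $\deg E$ is even and a point of $\pp$ otherwise, and let $s_D$ be the canonical section of $\mathcal O(D)$. Choose $N$ with $N^2\cong\det E\otimes K^{-1}(D)$. On $N\oplus(N^{-1}\otimes\det E)$, which is smoothly isomorphic to $E$, the off-diagonal Higgs field with entries $s_D$ and $-q/s_D$ has determinant $q$. We may therefore fix a limiting configuration $(A,\Phi)$ with determinant $q$.

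Let $(A',\Phi')$ be another. The elements of $\SU(E)$ conjugating $\Phi'$ to $\Phi$ form a bundle of circles over $X^\times$. It has a section because $X^\times$ retracts to a graph, so we may assume $\Phi'=\Phi$. On $\Sigma^\times$ the endomorphism $\sigma=\Phi/\lambda$ is holomorphic and Hermitian, hence parallel. The $(0,1)$-part of $A'-A$ commutes with $\sigma$. It follows that $A'=A+i\eta\sigma$ for a real $1$-form $\eta$ on $\Sigma^\times$ with $\iota^*\eta=-\eta$, and $F_{A'}^\perp=0$ means $d\eta=0$. Conversely, an odd closed form has no period around a puncture, so near it $\eta=d\vartheta$ with $\vartheta$ odd. Then $A+i\eta\sigma$ has the form \eqref{fid} in the frame $e^{-i\vartheta\sigma}f_i$. Thus every odd closed $\eta$ occurs.

A unitary gauge transformation fixing $\Phi$ is a map $u\colon\Sigma^\times\to S^1$ with $u\cdot\iota^*u=1$, and it adds $-iu^{-1}du$ to $\eta$. The forms so obtained are exactly the odd closed forms with periods in $2\pi\Z$. Indeed, for such a form $\eta$ and $u=\exp(i\int\eta)$, the product $u\cdot\iota^*u$ is constant, and it equals $1$ for a suitable constant of integration. The space of gauge classes is therefore the torus
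\[
H^1(\Sigma^\times;\R)^{\mathrm{odd}}\big/2\pi H^1(\Sigma^\times;\Z)^{\mathrm{odd}},
\]
of dimension $b_1(\Sigma^\times)-b_1(X^\times)=-\chi(X^\times)=6\gamma-6$.
\end{proof}

\section{The convergence estimate}
From now on we fix a simple Higgs pair, its metric $h_\infty$, and the standard frames of Proposition~\ref{hinf}. We take $r>0$ so small that the discs $|z|\le2r$ about the points of $\pp$ are disjoint and lie in the domains of these frames. Let $X_r$ be the complement of the discs $|z|<r$. A quantity is \emph{exponentially small} if it is at most $Ce^{-ct}$ for $t\ge1$, with $C,c>0$ independent of $t$. Our goal is the following result.

\begin{theorem}\label{main}
Let $h_t$, $t\ge1$, be smooth metrics on $E$ with $\mu_t(h_t)=0$. Then $h_t-h_\infty$ is exponentially small in $C^j(Y)$ for every compact $Y\subset X^\times$ and every $j$.
\end{theorem}

\subsection{Adapted frames}
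Near a point of $X^\times$ choose a coordinate $\zeta$ with $q=-d\zeta^2$. A holomorphic frame is \emph{adapted} if in it $\Phi=\sigma\,d\zeta$, where $\sigma=\diag(1,-1)$, and the matrix of $h_\infty$ is the identity. Such frames exist: in a holomorphic eigenframe the matrix of $h_\infty$ is $\diag(e^u,e^{-u})$ with $u$ harmonic, and a holomorphic rescaling of one vector removes $u$. Near $\pp$, the frame $(v(w),v(-w))$ is adapted.

Write the matrix of an arbitrary metric $h$ in an adapted frame as
\[
h=\begin{pmatrix}a_+&b\\\bar b&a_-\end{pmatrix},\qquad\beta:=|b|^2=a_+a_--1.
\]
Here $a_\pm$ are the ratios $h/h_\infty$ on the two eigenlines. So $\beta$ and $(a_+-a_-)^2$ are well-defined functions on $X^\times$, and we compute
\begin{equation}\label{alg}
|\sigma|_h^2=2+4\beta,\qquad T(h,h_\infty)^2-4=(a_+-a_-)^2+4\beta.
\end{equation}

\begin{lemma}\label{sign}
For any metric $h$, every circle $|z|=R\le2r$ about a point of $\pp$ contains a point where $a_+=a_-$.
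\end{lemma}
\begin{proof}
Going once around the circle takes $w$ to $-w$, and so reverses the sign of the real continuous function $a_+-a_-$.
\end{proof}

\subsection{Asymptotic decoupling}
The next lemma is the rank two case of an estimate in \cite{Mo}. We prove it with a barrier of Keller--Osserman type \cite{Os}.

\begin{lemma}\label{decay}
For $h=h_t$, the function $\beta$ is exponentially small, uniformly on $X_r$.
\end{lemma}
\begin{proof}
By \eqref{b3} and \eqref{alg},
\[
\del_\zeta\del_{\bar\zeta}\beta\ge8t^2(\beta+\beta^2).
\]
There is $\delta>0$ such that each point of $X_r$ is the centre of a closed $\zeta$-square of side $2\delta$ in $X^\times$. The function $y(x)=\frac32\sinh^{-2}(\sqrt8\,tx)$ solves $\frac14y''=8t^2(y+y^2)$. Let $W=\sum_{i=1}^4y(x_i)$, where the $x_i$ are the distances to the four sides. Then $\del_\zeta\del_{\bar\zeta}W\le8t^2(W+W^2)$, and $W\to\infty$ at the boundary of the square. So $\beta-W$ has an interior maximum, and the two inequalities show that this maximum is not positive. At the centre we obtain $\beta\le6\sinh^{-2}(\sqrt8\,t\delta)$.
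\end{proof}

\subsection{Comparison with the reflected solution}
We come to the main step.

\begin{proposition}\label{key}
The function $T(h_t,h_\infty)-2$ is exponentially small, uniformly on $X_r$.
\end{proposition}
\begin{proof}
By Lemma~\ref{decay}, $4\beta\le\epsilon:=Ce^{-ct}$ on $X_r$. By Lemma~\ref{boch}, the positive function $T(h_t,h_\infty)$ is subharmonic on $X^\times$, and hence so is
\[
U_0:=T(h_t,h_\infty)^2-4=(a_+-a_-)^2+4|b|^2.
\]

On the disc $|z|\le2r$ about $p\in\pp$, let $\tau$ be the holomorphic automorphism $\diag(1,-1)$ in the standard frame. It conjugates $\varphi$ to $-\varphi$, and \eqref{mu} is even in $\varphi$. So $\tau^*h_t=h_t(\tau\cdot,\tau\cdot)$ also solves $\mu_t=0$, and
\[
U_p:=T(h_t,\tau^*h_t)-2
\]
is smooth and subharmonic on the whole disc. Since $\tau$ exchanges $v(w)$ and $v(-w)$, in this adapted frame we find
\[
U_p=\Tr\left[\begin{pmatrix}a_-&\bar b\\b&a_+\end{pmatrix}^{-1}\begin{pmatrix}a_+&b\\\bar b&a_-\end{pmatrix}\right]-2=(a_+-a_-)^2+4(\Im b)^2.
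\]
In particular $0\le U_0-U_p\le\epsilon$ on the annulus $r\le|z|\le2r$.

Put $V_p=U_p+\epsilon(3-|z|^2/r^2)$. Then $V_p>U_0$ on $|z|=r$, and $V_p<U_0$ on $|z|=2r$. Define
\[
U=\begin{cases}V_p&\text{on the discs }|z|\le r,\\\max(V_p,U_0)&\text{on the annuli }r\le|z|\le2r,\\U_0&\text{elsewhere.}\end{cases}
\]
Near every point of $X$, this is a smooth function with $\Delta\ge-C\epsilon$ or the maximum of two such functions. Hence $U$ is Lipschitz and $\Delta U\ge-C\epsilon$ on $X$, with $C$ independent of $t$. By Lemma~\ref{sign}, each circle $|z|=R\in[r,2r]$ contains a point where $U\le3\epsilon$. Lemma~\ref{circ}\,b) now gives $U\le C\epsilon$ on $X$. Since $0\le T(h_t,h_\infty)-2\le U_0\le U$ on $X_r$, the proposition follows.
\end{proof}

\subsection{Higher derivatives}
\begin{lemma}\label{der}
Let $h_t,k_t$ be the matrices, in a fixed holomorphic frame over a closed disc, of solutions of $\mu_t=0$. Suppose that each $C^j$ norm of $k_t$ grows at most polynomially in $t$, and that $\sup T(h_t,k_t)-2$ is exponentially small. Then $h_t-k_t$ is exponentially small in every $C^j$ norm on every smaller disc.
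\end{lemma}
\begin{proof}
We drop the index $t$, say ``small'' for ``exponentially small'', and shrink the disc slightly at each step. Since $T=2\cosh\ell$, the difference $h-k$ is small in $C^0$. By \eqref{b1}, $|B|^2\le\del_z\del_{\bar z}(T-2)$. Integrating this against a cutoff function shows that $B$ is small in $L^2$. Moreover,
\begin{gather*}
\del_{\bar z}B=t^2[\varphi,\,h^{-1}\varphi^\dagger h-k^{-1}\varphi^\dagger k],\\
\del_z(h-k)=hB+(h-k)k^{-1}\del_zk.
\end{gather*}
Suppose that $h-k$ is small in $C^j$. By the first equation so is $\del_{\bar z}B$. The Cauchy integral formula bounds the interior $C^j$ norm of $B$ by $C(\|\del_{\bar z}B\|_{C^j}+\|B\|_{L^2})$, so $B$ is small in $C^j$. By the second equation so is $\del_z(h-k)$, and hence also its conjugate transpose $\del_{\bar z}(h-k)$. Thus $h-k$ is small in $C^{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $r$ with $Y$ in the interior of $X_r$. By Proposition~\ref{key}, Lemma~\ref{der} applies near each point of $Y$, in an adapted frame and with $k_t=h_\infty$, whose matrix is the identity.
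\end{proof}

\begin{remark}
The shape of $h_t$ at the zeroes can be read off as well. Let $k_t$ be any solutions on a disc about $p$ which have polynomially bounded $C^j$ norms and are exponentially close to $h_\infty$ on the boundary. The fiducial solutions of \cite{MSWW} are an example. By Proposition~\ref{key} and the maximum principle, $T(h_t,k_t)-2$ is exponentially small on the whole disc. By Lemma~\ref{der}, so is $h_t-k_t$ near $p$, with all derivatives.
\end{remark}

\section{Desingularization}
\subsection{Existence of solutions}\label{sec:ex}
In this subsection $t>0$ is fixed, constants may depend on it, and $\mu=\mu_t$. Like Hitchin \cite{Hi}, we minimize
\[
J(h)=\int_X|\mu(h)|_h^2=\int_X\Tr\mu(h)^2.
\]
The necessary compactness comes from Lemmas~\ref{circ} and~\ref{sign}.

\begin{lemma}\label{apriori}
On any set of smooth metrics on which $J$ is bounded, $s=H^{-1}h$ and $s^{-1}$ are bounded in $W^{2,2}$.
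\end{lemma}
\begin{proof}
As $s^{-1}=(\Tr s)\Id-s$, it is enough to bound $s$.

\step1{The function $P=\rho^{-1}|\varphi|_h^2$ is bounded.} At a given point use a coordinate with $\rho=1$ and $d\rho=0$ there. Then $|\del_zP|^2\le P|\nabla_z\varphi|_h^2$, and \eqref{b3} gives
\[
\Delta P\ge|\nabla_z\varphi|_h^2+2t^2P^2-C-(C+2|\mu(h)|_h)P,
\]
where $C$ accounts for $q$ and the curvature of $X$. Consequently
\[
\Delta\log(1+P)\ge2t^2P-C-2|\mu(h)|_h.
\]
Integration over $X$ bounds $\int P$, and hence the mean of $\log(1+P)$. Now apply Lemma~\ref{circ}\,a).

\step2{The endomorphism $s$ is bounded.} By Step 1 and \eqref{alg}, $\beta$ is bounded on an annulus $r\le|z|\le2r$ about a zero. So $T(h,h_\infty)$ is bounded at the points of this annulus given by Lemma~\ref{sign}, and therefore so is $T(h,H)\le T(h,h_\infty)T(h_\infty,H)$. By \eqref{b2} and Lemma~\ref{circ}\,b), $\log T(h,H)=\log\Tr s$ is bounded on $X$.

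\step3{Derivatives.} Let $\del_H$ be the $(1,0)$-part of the Chern connection of $H$. The form $\mathcal B=s^{-1}\del_Hs$ is $B\,dz$ in the notation of \eqref{b1} with $k=H$, and integrating that inequality bounds it in $L^2$. By Step 2 and the bound on $J$, the form $\delb\mathcal B=F_h^\perp-F_H^\perp$ is bounded in $L^2$. By ellipticity $\mathcal B$ is bounded in $W^{1,2}\subset L^4$. The equations $\del_Hs=s\mathcal B$ and $\delb s=(s\mathcal B)^{*_H}$ then bound $s$, first in $W^{1,4}$ and then in $W^{2,2}$.
\end{proof}

\begin{proposition}\label{exist}
For every $t>0$ there is a smooth metric $h_t$ on $E$ with $\mu_t(h_t)=0$.
\end{proposition}
\begin{proof}
The expression \eqref{mu} is linear in the second derivatives of $h$ and quadratic in the first, and $W^{2,2}$ embeds compactly in $C^0\cap W^{1,4}$. So $J$ is continuous and weakly sequentially lower semicontinuous on $W^{2,2}$ metrics. By density there is a minimizing sequence of smooth metrics. By Lemma~\ref{apriori}, a subsequence converges weakly to a $W^{2,2}$ metric $h$ which minimizes $J$.

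Let $\psi\in W^{2,2}$ be trace-free and $h$-self-adjoint. The derivative of $\mu(he^{\epsilon\psi})$ at $\epsilon=0$ is
\[
\mathcal L\psi=\rho^{-1}\bigl(-\del_{\bar z}\nabla_z\psi+t^2[\varphi,[\varphi^*,\psi]]\bigr),
\]
with $\nabla$ and $*$ defined by $h$. Minimality gives
\begin{equation}\label{el}
\int_X\Tr\bigl(\mu(h)\,\mathcal L\psi\bigr)=0.
\end{equation}
This identity is complex linear in $\psi$, so it holds for all $\psi\in W^{2,2}(\mathfrak{sl}(E))$.

The operator $\mathcal L\colon W^{2,2}(\mathfrak{sl}(E))\to L^2(\mathfrak{sl}(E))$ differs from a multiple of $\del_H^*\del_H$ by an operator which is bounded from $C^0\cap W^{1,4}$ to $L^2$. It is therefore Fredholm of index zero. Furthermore,
\[
\int_X\langle\mathcal L\psi,\psi\rangle_h=\int_X\rho^{-1}\bigl(|\nabla_z\psi|_h^2+t^2|[\varphi^*,\psi]|_h^2\bigr).
\]
If $\mathcal L\psi=0$, then $\psi^*$ is holomorphic and commutes with $\Phi$. Now $\Phi$ vanishes nowhere, and a nonzero element of $\mathfrak{sl}(2,\C)$ spans its centralizer. So $\psi^*$ is the product of $\Phi$ and a holomorphic vector field, which is zero because $\gamma\ge2$. Hence $\mathcal L$ is invertible, and choosing $\psi=\mathcal L^{-1}\mu(h)$ in \eqref{el} gives $\mu(h)=0$.

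Finally, if $h\in W^{j,2}$ with $j\ge2$, the equation $\del_{\bar z}(h^{-1}\del_zh)=t^2[\varphi,\varphi^*]$ shows that $h^{-1}\del_zh\in W^{j+1,2}$ locally. Then $\del_zh$ and $\del_{\bar z}h=(\del_zh)^\dagger$ lie in $W^{j,2}$. By induction $h$ is smooth.
\end{proof}

\subsection{Return to a unitary gauge}
\begin{proof}[Proof of Theorem~\ref{thm2}]
The first assertion is Lemma~\ref{conv}. Let $(A_\infty,\Phi_\infty)=(A_0,\Phi_0)^{g_\infty}$ as in Definition~\ref{def}. By Proposition~\ref{hinf}, $g_\infty$ induces the limiting metric $h_\infty$ of $(A_0,\Phi_0)$. Take $h_t$ from Proposition~\ref{exist}. On $X^\times$ it is induced by
\[
g_t'=(h_\infty^{-1}h_t)^{-1/2}g_\infty.
\]
By Theorem~\ref{main}, $g_t'-g_\infty$ is exponentially small on compact subsets of $X^\times$, with all derivatives.

It remains to make the gauge smooth at $\pp$. We have $g_t'=(H^{-1}h_t)^{-1/2}u_t$ with $u_t$ unitary on $X^\times$. For large $t$, property (E) provides a smooth unitary gauge transformation $\tilde u_t$ on $X$ which agrees with $u_t$ outside the discs $|z|<1/t$. Then $g_t=(H^{-1}h_t)^{-1/2}\tilde u_t$ is smooth on $X$ and induces $h_t$, so
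\[
(A_t,\Phi_t):=(A_0,\Phi_0)^{g_t}
\]
is a smooth solution of \eqref{hit}. Near any compact $Y\subset X^\times$ we have $g_t=g_t'$ once $t$ is large, and the stated estimate follows.
\end{proof}

\begin{thebibliography}{MSWW}
\bibitem[Do85]{Do85} S.~K. Donaldson, \emph{Anti self-dual Yang--Mills connections over complex algebraic surfaces and stable vector bundles}, Proc. London Math. Soc. (3) \textbf{50} (1985), 1--26.
\bibitem[Do92]{Do92} S.~K. Donaldson, \emph{Boundary value problems for Yang--Mills fields}, J. Geom. Phys. \textbf{8} (1992), 89--122.
\bibitem[Fr]{Fr} L. Fredrickson, \emph{Generic ends of the moduli space of $\SL(n,\C)$-Higgs bundles}, arXiv:1810.01556.
\bibitem[HHL]{HHL} S. He, J. Horn and N. Li, \emph{The asymptotics of the $\SL_2(\C)$-Hitchin metric on the singular locus: subintegrable systems}, arXiv:2506.04957.
\bibitem[Hi]{Hi} N.~J. Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. (3) \textbf{55} (1987), 59--126.
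\bibitem[LM]{LM} Q. Li and T. Mochizuki, \emph{Harmonic metrics of generically regular semisimple Higgs bundles on noncompact Riemann surfaces}, Tunis. J. Math. \textbf{5} (2023).
\bibitem[MSWW]{MSWW} R. Mazzeo, J. Swoboda, H. Wei\ss\ and F. Witt, \emph{Ends of the moduli space of Higgs bundles}, Duke Math. J. \textbf{165} (2016), 2227--2271.
\bibitem[Mo]{Mo} T. Mochizuki, \emph{Asymptotic behaviour of certain families of harmonic bundles on Riemann surfaces}, J. Topol. \textbf{9} (2016), 1021--1073.
\bibitem[MS]{MS} T. Mochizuki and Sz. Szab\'o, \emph{Asymptotic behaviour of large-scale solutions of Hitchin's equations in higher rank}, arXiv:2303.04913.
\bibitem[Os]{Os} R. Osserman, \emph{On the inequality $\Delta u\ge f(u)$}, Pacific J. Math. \textbf{7} (1957), 1641--1647.
\bibitem[Si88]{Si88} C.~T. Simpson, \emph{Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization}, J. Amer. Math. Soc. \textbf{1} (1988), 867--918.
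\bibitem[Si90]{Si90} C.~T. Simpson, \emph{Harmonic bundles on noncompact curves}, J. Amer. Math. Soc. \textbf{3} (1990), 713--770.
\end{thebibliography}

\end{document}
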